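\documentclass[a4paper,oneside]{amsbook}
\usepackage{amsmath,amssymb}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem*{lemma}{Lemma}
\newtheorem*{mainone}{Main Theorem (first version)}
\newtheorem*{maintwo}{Main Theorem (final version)}
\newcommand{\Cb}{\overline{\mathbb C}}
\title{Matings and Captures in a Region of $V_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $V_n$ be the curve of quadratic rational maps whose first critical point has period $n\geq 3$. For every $n$ we construct a Jordan domain in $V_n$ over which the Hubbard tree of a real polynomial moves holomorphically, and we list all the hyperbolic components in it, each exactly once. Those of type III are captures and those of type IV are matings. For $n=3$ the domain is Rees's region $V_3(a_1,-)$, where she described the type III components and expected the type IV components to be matings.
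\end{abstract}
\maketitle

\chapter{Introduction}

We give a list, free of repetitions, of the hyperbolic components in one region of the parameter space $V_n$, for each $n\geq3$. This space consists of the maps
$$z\mapsto 1+\frac cz+\frac d{z^2},\qquad d\neq0,$$
for which the critical point $c_1=0$ has exact period $n$. The other critical point $c_2$ is free. A hyperbolic component has \emph{type II} if $c_2$ lies in the immediate basin of the cycle of $c_1$, \emph{type III} if it lies elsewhere in that basin, and \emph{type IV} if it is attracted to a second cycle.

Rees \cite{R3} divides $V_3$ into four regions, and her Main Theorem \cite[2.10]{R3} describes the type III components in each. Item 1 concerns the two rabbit regions, item 2 the region $V_3(a_1,-)$ beside the aeroplane polynomial, and item 3 the much harder region $V_3(a_1,+)$. Type IV components are left out, because the underlying theory \cite{R2} does not cover them. In the rabbit regions they are known to be matings \cite[2.8]{R3}, as they are in $V_2$ \cite{AY,Du}, because periodic Fatou components touch there. That argument fails in $V_3(a_1,-)$. Rees expected all type IV components in this region to be matings, and asked for a description of them \cite[9.1, Question 3]{R3}.

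We strengthen item 2 in two ways. First, we include type IV: every such component is a mating with the aeroplane, we determine which matings occur, and each of these occurs once. Secondly, we prove the whole result for every period $n$. We add nothing to item 3, and for $n\geq4$ we do not construct a system of arcs like that of \cite[6.1]{R3}.

The closest later work is \cite{R6}. There Rees counts type IV components near the closure of a given component, and finds conditions under which all sufficiently near ones are matings. These results are local. Mashanova and Timorin \cite{MT} find arcs of matings on the boundaries of type III components, and Kiwi and Rees \cite{KR} count the type IV components in the whole of $V_n$. Uniqueness is not automatic: elsewhere in $V_3$, matings and captures with the aeroplane coincide with unbounded multiplicity \cite{R4,R5,J}.

The method is to find one Jordan curve of parameters along which the orbit of $c_2$ avoids a continuously moving arc through the cycle of $c_1$. The argument principle then makes the Hubbard tree persist inside the curve, and a second use of it gives exact counts. This is in the spirit of the parapuzzle arguments of \cite{AY,R6}, but needs no Markov partition. For $n=3$ the proof does not use \cite{R2}, so it also gives an analytic proof of item 2.

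Chapter 2 fixes notation, states the results we quote, and ends with a first version of the theorem. Chapter 3 constructs the curve. Chapter 4 gives the final version and shows that only the listed maps can occur. Chapter 5 shows that they all do occur, and Chapter 6 records what remains open.

\chapter{The space $V_n$}

\section{About $V_n$}\label{2.1}

Fix $n\geq3$. The curve $V_n$ is smooth and invariant under complex conjugation. For $a\in V_n$ we write $f_a$ for the map, $g_a=f_a^n$, and $\iota$ for the deck involution of $f_a$. The critical values are $v_1=\infty$ and $v_2$. Put
$$z_i=f_a^i(v_1)\quad(1\leq i\leq n),\qquad u_k=f_a^k(c_2)\quad(k\geq1).$$
So $z_1=1$, $z_{n-1}=0$, $z_n=\infty$ and $u_1=v_2$. Let $Z_0=\{z_1,\dots,z_n\}$, $Z_m=f_a^{-m}(Z_0)$ and $Z=\bigcup_mZ_m$. The set $V_{n,0}=\{a:v_2\notin Z_0\}$ is the complement of the finitely many type II centres.

For $a\in V_{n,0}$ the map $g_a$ has a unique B\"ottcher coordinate at each $z_i$. The \emph{fixed ray} at $z_i$ is the internal ray of angle $0$. Let $\psi_a$ be the inverse B\"ottcher coordinate at $z_1$. If $v_2$ lies in the Fatou component of $z_1$, then $v_2=\psi_a(B(a))$, where $\psi_a$ is univalent on $\{|\zeta|<|B(a)|^{1/2}\}$. We call the image of this disc the \emph{B\"ottcher disc}. Apart from $z_1$, it contains no critical point of $g_a$ and no point of $Z$.

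\section{The polynomial $P$}\label{2.2}

Put $\eta=1/(2^n-1)$. Let $P$ be the real polynomial $z^2+c$ with critical point of period $n$ and root angles $\pm2^{n-1}\eta$. For $n=3$ it is the aeroplane. We use the notation $Z_m$, $Z$ for $P$ also. The points $p_i=P^{i+1}(0)$ satisfy
$$p_n<p_{n-1}=0<p_{n-2}<\dots<p_1.$$
The Hubbard tree is $T=[p_n,p_1]$. The sets $T^j=P^{-j}(T)$ form an increasing sequence of trees. Both $T^1=[p_n,-p_n]$ and $T^2$ are real intervals.

The bounded Fatou components have disjoint closures. Write $F_p$ for the one containing $p\in Z$. The external rays $\pm2^{i-1}\eta$ land at the root of $F_{p_i}$. Let $\Sigma$ be the open sector bounded by the rays $\pm\eta$ and containing the ray $0$. Then $p_1\in\Sigma$ and $T\cap\Sigma\subset F_{p_1}$. We use the following standard facts \cite{DH1,BS}.

\begin{itemize}
\item[(P1)] If a ray lands on $T$, the orbit of its angle under doubling avoids $(-\eta,\eta)$. The converse holds for periodic angles. A point at which two rays land is eventually mapped into $T$.
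\item[(P2)] The limb of the Mandelbrot set with rotation number $r$ has an interval of angles $I_r=[\theta_-,\theta_+]$. These intervals are disjoint, are ordered by $r$, and contain every nonzero rational angle. The cycle $C_r$ of angles with rotation number $r$ lies in $[\theta_+/2,(\theta_-+1)/2]$.
\end{itemize}
We have $I_{1/n}=[\eta,2\eta]$ and $I_{1-1/n}=[1-2\eta,1-\eta]$. So (P1) and (P2) give:
\begin{equation}\label{land}
\text{if }\tfrac1n\leq r\leq1-\tfrac1n,\text{ then the rays with angles in }C_r\text{ land on }T.
\end{equation}

\section{Captures and matings}\label{2.3}

Let $p\in Z\cap(T^j\setminus T^{j-1})$, with $j\geq1$. Let $\beta_p$ run from $\infty$ along an external ray to the root of $F_p$, and then along an internal ray to $p$. Let $\sigma_p$ be a homeomorphism, supported near $\beta_p$, which moves $\infty$ to $p$. The \emph{capture} at $p$ is $\sigma_p\circ P$. Applying $P^{j-1}$ shows that $\overline{F_p}$, and hence $\beta_p$, is disjoint from $T^{j-1}$. This tree contains the rest of the postcritical set, so the choice of ray does not affect the Thurston class.

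For a quadratic polynomial $Q$, the formal \emph{mating} $P\amalg Q$ is $P$ on a closed hemisphere $S^+$ and $Q$ on the other hemisphere. The ray $\theta$ of $P$ is joined to the ray $-\theta$ of $Q$. Let $\mathcal Q$ be the set of critically periodic $Q$ in the limbs with rotation number
$$r\in(0,\tfrac1n)\cup(1-\tfrac1n,1).$$

\section{Quoted results}\label{2.4}

\begin{itemize}
\item[(A)] \emph{Rigidity} \cite{DH2}. A Thurston equivalence between critically finite maps in $V_n$ is isotopic, relative to the postcritical set, to a M\"obius conjugacy.

\item[(B)] \emph{Hyperbolic components} (\cite{R1}; see also \cite[\S2]{KR} and \cite[2.2, 3.4]{R3}). Each component is a disc with one critically finite map, its \emph{centre}. On a type IV component the multiplier is a conformal map onto the unit disc. The critical relation defining a centre of type III or IV has a simple zero there. On a type II component with $v_2$ in the Fatou component of $z_1$, the map $B$ is a threefold covering of the unit disc, branched only at the centre.

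\item[(C)] No cycle is persistently parabolic on a component of $V_n$. Such a component would be a nonconstant stable algebraic family without Latt\`es maps, contrary to \cite{Mc}.

\item[(D)] \emph{Parabolic matings} \cite{HT}. Let $Q$ be geometrically finite, with connected Julia set, and not in the $\frac12$-limb. Then $P\amalg Q$ is semiconjugate to a rational map by a continuous surjection $\pi$. The fibres of $\pi$ are the ray classes, and $\pi$ is conformal on the interiors of the filled Julia sets.

\item[(E)] \emph{Lavaurs' theorem} \cite{S,O}. Let $f_x$ have a fixed point whose multiplier is a primitive $n$th root of unity, with exactly $n$ attracting petals. By (C), the multiplier is not constant near $x$. Let $\Phi$ be a Fatou coordinate for $g_x$ on a component $A$ of the immediate basin. Let $\Psi:\mathbb C\to\Cb$ be the extended inverse Fatou coordinate of a repelling petal adjacent to $A$. For any $\tau_0\in\mathbb C$ there are holomorphic maps $a_N$ from a disc about $\tau_0$ into $V_n$, tending to $x$, such that
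$$g^N_{a_N(\tau)}(z)\to\Psi(\Phi(z)+\tau)$$
locally uniformly in $\tau$ and in $z\in A$.

\item[(F)] \emph{Monodromy} (\cite{R2}, recalled in \cite[4.1, 4.2]{R3}). For any base point, the monodromy homomorphism from $\pi_1(V_{n,0})$ to the mapping class group of $(\Cb,Z_0\cup\{v_2\})$ is injective. For $n=3$ this is elementary, since $v_2:V_{3,0}\to\mathbb C\setminus\{0,1\}$ is an unbranched covering.
\end{itemize}

\section{The Main Theorem (first version)}\label{2.5}

Let $a_P\in V_n$ represent $P$, and let $H_P$ be its hyperbolic component.

\begin{mainone}
For each $n\geq3$ there is a Jordan domain $W\subset V_{n,0}$ bounded by two closed internal rays of $H_P$ and two of a type II component $H_*$. Every other hyperbolic component meeting $\overline W$ is contained in $W$. Thurston equivalence gives the following bijections.
\begin{itemize}
\item[1.] The captures $\sigma_p\circ P$, for $p\in(Z\cap\Sigma)\setminus\{p_1\}$, correspond one-to-one to the type III centres in $W$.
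\item[2.] The matings $P\amalg Q$, for $Q\in\mathcal Q$, correspond one-to-one to the type IV centres in $W$. The number of these with $c_2$ of period dividing $k$ is
$$\left\lceil\frac{2^k-1}{2^n-1}\right\rceil-1.$$
\end{itemize}
\end{mainone}

For $n=3$, the components $H_P$ and $H_*$ are $H_{a_1}$ and $H_{-1}$ of \cite[2.2]{R3}, and the rays meet at the points called $x$ and $\overline x$ there. So the hyperbolic components contained in $W$ are those of $V_3(a_1,-)$.

\chapter{The boundary of the region}

\section{A parabolic map}\label{3.1}

\begin{lemma}
There is $x\in V_n$ such that $f_x$ has a fixed point $\gamma$ whose multiplier $\omega$ is a primitive $n$th root of unity, with the following properties. The immediate basin has $n$ components $A_i\ni u_i$, whose closures are Jordan discs meeting only at $\gamma$. The fixed ray $R_i$ at $z_i$ lands at $\gamma$. The cyclic order at $\gamma$ is $R_1,A_1,R_2,A_2,\dots,R_n,A_n$.
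\end{lemma}

\begin{proof}
Let $Q$ be the root of the limb with rotation number $1-\frac1n$. Let $\alpha$ be its parabolic fixed point and $K$ the closure of the immediate basin of $\alpha$. Define $f_x$ by (D), and put $\gamma=\pi(\alpha)$. In $P\amalg Q$ the ray $2^{i-1}\eta$ joins the root of $F_{p_i}$ to $\alpha$, and the critical value of $Q$ lies between the rays $\eta$ and $2\eta$. The fibres of $\pi$ are connected and do not separate the sphere, so collapsing them preserves cyclic order. It is therefore enough to show that $\pi$ is injective on $K$.

Ray classes contain no loops. The mating is injective on each class, because an arc joining two points with the same image would be invariant under the deck involution, and would contain a critical point.

Suppose that distinct points $y,y'\in K$ lie in one class. The arc joining them begins with a ray from $y$ to a point of $J(P)$ at which two rays land. By (P1), some iterate of this ray, of angle $\theta$, joins $T$ to the boundary of the critical value component of $Q$. If $y$ is not an iterated preimage of $\alpha$, then $\theta$ is, by tuning, a concatenation of the binary blocks $0^{n-1}1$ and $0^{n-2}10$. The second block cannot be followed by the first, since $n$ consecutive zeros would put an iterate of $\theta$ in $(0,\eta)$. So the blocks are eventually constant, and $y$ is an iterated preimage of $\alpha$ after all. The same holds for $y'$. This contradicts injectivity on classes.
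\end{proof}

Write $E=\bigcup_i(\overline{A_i}\cup\overline{R_i})$. Then $f_x(E)=E$, and $\Cb\setminus E$ is a disc from which each $z_i$ has a single access.

\section{Invariant curves in the parabolic basin}\label{3.2}

The map $g_x:A_1\to A_1$ has degree two and critical value $v_2$. Let $\Phi$ be its Fatou coordinate with $\Phi(v_2)=0$. Then $\Phi$ is a covering over $\mathbb C\setminus\{-1,-2,\dots\}$. On $\{\operatorname{Re}w>-1\}$ it has an inverse branch which sends $0$ to $v_2$ and conjugates translation by $1$ to $g_x$.

Call $\ell:[0,\infty)\to A_1$ a \emph{standard curve} if it is injective, $\ell(0)=v_2$ and $g_x(\ell(t))=\ell(t+1)$.

\begin{lemma}
Let $r:\mathbb R\to\mathbb C$ be an injective curve with $r(0)=0$ and $r(t+1)=r(t)+1$. Then $r|_{[0,\infty)}$ lifts under $\Phi$ to a standard curve. Any two standard curves are homotopic through standard curves.
\end{lemma}

\begin{proof}
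The curve $r$ projects to an essential simple loop through $0$ in $\mathbb C/\mathbb Z$. So it is isotopic to $r(t)=t$ through curves of the same kind. For $t\geq0$ all these curves avoid the negative integers, so their lifts from $v_2$ vary continuously. The identity $g_x(\ell(t))=\ell(t+1)$ holds for $r(t)=t$, and persists by uniqueness of lifts.

Every standard curve arises in this way. Indeed, $\Phi(y)=\Phi(y')$ only if $g_x^j(y)=g_x^j(y')$ for some $j$, so $\Phi\circ\ell$ is injective.
\end{proof}

No forward image of a standard curve contains $c_2$, since otherwise $\ell(t)=v_2$ for some $t>0$.

\section{Two rays ending at $x$}\label{3.3}

By (C), some arc ending at $x$ consists of maps for which the continuation of $\gamma$ has multiplier $t\omega$ with $t<1$. By (B) it extends to an internal ray $\Gamma_P$, given by $0<t<1$, of a type IV component of period one.

\begin{lemma}
There is a type II component $H_*$, with $v_2$ in the Fatou component of $z_1$, such that one of the three arcs $\{B\in(0,1)\}$ lands at $x$.
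\end{lemma}

We call this arc $\Gamma_*$, and the centre $a_*$. The proof adapts the \emph{tour de valse} of \cite{DH1}.

\begin{proof}
The end of $R_1$ lies in a repelling petal adjacent to $A_1$. Let $\Psi$ be as in (E) for this petal. Parametrise $R_1$ by $R(t)=\psi_x(\exp(-2^{t-t_0}))$. If $t_0$ is large, then
$$R(t)=\Psi(r(t)+\tau_0)\qquad(t\leq1),$$
with $r$ as in \ref{3.2} and $\Psi$ univalent near $r[0,1]+\tau_0$. Let $\ell$ be the standard curve over $r$. For $a$ near $x$, let $R_a(t)$, $t\geq0$, be the continuation of $R(t)$.

By (E) and Hurwitz's theorem, there are $\tau_N\to\tau_0$ such that $a=a_N(\tau_N)$ satisfies $g_a^N(v_2)=R_a(0)$. These maps $g_a^N$ converge to $\Psi(\Phi+\tau_0)$, which is univalent near $\ell[0,1]$ and sends it to $R[0,1]$. So for large $N$ the path $R_a[0,1]$ lifts under $g_a^N$ to a path near $\ell[0,1]$. By univalence, this lift runs from $v_2$ to $g_a(v_2)$. Its images under the iterates of $g_a$ form a curve from $v_2$ to $z_1$ which prolongs the fixed ray. Hence $a$ is of type II and $B(a)>0$.

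There are finitely many arcs $\{B>0\}$, so one of them accumulates at $x$. Let $b\in V_n$ be any accumulation point of this arc as $B\to1$. Then $f_b$ is not hyperbolic, and its fixed ray at $z_1$ lands at a fixed point of $g_b$ which is repelling or has multiplier $1$. In the repelling case the ray would also land for nearby parameters, whereas on the arc it meets a critical point. So the multiplier is $1$. By (C) there are finitely many such $b$. The accumulation set is connected, so it is $\{x\}$.
\end{proof}

\section{The critical orbit along the two rays}\label{3.4}

Let $U=\{s:\operatorname{Re}s>-\frac1{2n},\ |\operatorname{Im}s|<\frac1{2n}\}$. For $a\in\Gamma_P$, with multiplier $t\omega$, let $\kappa_a$ be the inverse Koenigs map, normalised so that its maximal disc of univalence is the unit disc. Then $c_2$ lies on the boundary of the image, and $|\kappa_a^{-1}(v_2)|=t$. Define $L_a:U\to\Cb\setminus Z_0$ by
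$$L_a(s)=\kappa_a\bigl(t^{ns}\kappa_a^{-1}(v_2)\bigr)\ \text{ on }\Gamma_P,\qquad L_a(s)=\psi_a\bigl(\exp(2^s\log B(a))\bigr)\ \text{ on }\Gamma_*.$$
In both cases $L_a(0)=v_2$ and $g_a(L_a(s))=L_a(s+1)$.

Let $\Pi_a$ be the closure of $\bigcup_{i=0}^{n-1}f_a^i(L_a[0,\infty))$. On $\Gamma_P$ it is a star with $n$ legs. On $\Gamma_*$ it consists of $n$ disjoint segments of fixed rays. It contains every $u_k$, and avoids $c_2$ and $Z\setminus Z_0$. The set $\Pi_a\cup Z_0$ varies isotopically along each open ray.

\begin{lemma}
\begin{itemize}
\item[1.] As $a$ tends to either centre, each component of $\Pi_a$ is separated from $c_2$, and from the points of $Z$ outside that component, by an annulus whose modulus tends to infinity. In particular the component shrinks to a point.
\item[2.] As $a\to x$, the sets $\Pi_a$ accumulate only on $E$ and on fixed points of $g_x$.
\item[3.] Any sequence $a\to x$ has a subsequence along which $L_a|_{[0,\infty)}$ converges locally uniformly to a standard curve.
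\end{itemize}
\end{lemma}

Limits of rays are studied by a similar normal families argument in \cite{PZ}.

\begin{proof}
For 1, use the annulus $\kappa_a\{t<|\zeta|<1\}$ on $\Gamma_P$. On $\Gamma_*$ use $\psi_a\{B<|\zeta|<B^{1/2}\}$ and its first $n-1$ images.

For 2, suppose that $a_j\to x$, $s_j\geq0$ and $L_{a_j}(s_j)\to y$. The maps $L_{a_j}(s_j+\cdot)$ omit $0$, $1$ and $\infty$. So a subsequence converges to a map $L$ with $g_x(L(s))=L(s+1)$. If $L$ is constant, $y$ is fixed by $g_x$. If not, $L(U)$ is open, connected and forward invariant, and omits three points. It therefore lies in an invariant Fatou component of $g_x$. Either this is some $A_i$, or it is superattracting. In the second case the $a_j$ lie on $\Gamma_*$, and convergence of B\"ottcher coordinates gives $y\in R_1$. Applying $f_x^i$ deals with the other legs.

For 3, take $s_j=0$. Then $L$ is not constant, since $g_x(v_2)\neq v_2$. The formulae show that $L_a$ is injective on any given compact subset of $U$ when $a$ is near $x$. So $L$ is injective.
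\end{proof}

\section{Markings}\label{3.5}

Let $a\in V_{n,0}\cup\{a_*\}$. A \emph{marking} of $f_a$ is an embedding $\varphi:T\to\Cb$ with $\varphi(p_i)=z_i$, such that $\varphi(T)\setminus Z_0$ contains no $u_k$. Its \emph{lift} is the unique continuous map $\varphi':T^1\to\Cb$ with
$$f_a\circ\varphi'=\varphi\circ P,\qquad\varphi'(-t)=\iota\varphi'(t),\qquad\varphi'(p_1)=z_1.$$
The lift depends continuously on $(a,\varphi)$. We call $\varphi$ \emph{good} if $\varphi'(p_i)=z_i$ for all $i$. In that case $\varphi'|_T$ is again a marking. We call a good marking \emph{invariant} if $\varphi'|_T$ is isotopic to $\varphi$ relative to $Z_0\cup\{v_2\}$.

Always $\varphi'(p_i)\in\{z_i,\iota z_i\}$. These two points are distinct unless $i=n-1$, or $i=n$ and $a=a_*$. So goodness and invariance are each preserved along a continuous path of pairs $(a,\varphi)$, provided that the path does not leave $a_*$ after reaching it. In a \emph{path of markings over an arc}, we allow $a$ to remain constant on subintervals.

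\begin{lemma}
There is a path of invariant markings over the closed arc formed by $\Gamma_P$, $x$, $\Gamma_*$ and the two centres.
\end{lemma}

\begin{proof}
\emph{At $x$.} Join $z_i$ to $z_{i+1}$, for $1\leq i<n$, by crosscuts $e_i$ of $\Cb\setminus E$ with disjoint interiors. Choose them to avoid the fixed points of $g_x$ outside $Z_0$. They define a marking $\varphi$.

For $2\leq i\leq n-2$, the triangle $R_i\cup e_i\cup R_{i+1}$ does not separate the critical values, so it lifts to closed curves. Hence the lift of $e_i$ starting at $z_{i-1}$ ends at $z_i$. This also holds for $i=n-1$, because $z_n$ has only one preimage. So $\varphi'(p_i)=z_i$ for $i<n$.

The triangle $R_1\cup e_1\cup R_2$ does separate $v_2\in A_1$ from $v_1$. So the lift of $e_1$ starting at $z_1$ ends at $\iota z_n$. This says that $\varphi'(-p_n)=\iota z_n$, and $\varphi$ is good. The marking $\varphi'|_T$ also meets $E$ only in $Z_0$. As $\Cb\setminus E$ is a disc, $\varphi$ is invariant.

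\emph{Near $x$.} Move $\varphi$ by a small isotopy which respects the B\"ottcher coordinates near $Z_0$. For $a$ near $x$ on either ray, the resulting arc avoids $\Pi_a\setminus Z_0$. Away from $Z_0$ this follows from part 2 of \ref{3.4}. Near $Z_0$ it holds because $\Pi_a$ lies in the fixed rays there.

\emph{Along the rays.} Carry the marking by an isotopy of the sphere which follows $\Pi_a\cup Z_0$.

\emph{At a centre.} By part 1 of \ref{3.4}, the components of $\Pi_a\cup Z_0$ are trees shrinking to distinct points. Choose nested unions of discs $\Delta_j$ shrinking to these points. Choose $a_j$ tending to the centre so that $\Pi_a\cup Z_0\subset\Delta_j$ from $a_j$ onwards. At $a_j$, take disc neighbourhoods of the trees so thin that their preimage under $\varphi$ lies within $1/j$ of $\{p_1,\dots,p_n\}$. Expand them to cover $\Delta_j$, by an isotopy supported in $\Delta_{j-1}$ and fixing the trees. Then proceed to $a_{j+1}$ by an isotopy supported in $\Delta_j$.

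The markings converge uniformly. For each $t\notin\{p_1,\dots,p_n\}$, the point $\varphi(t)$ is eventually constant and outside $\Delta_j$. So the limit is a marking of the centre. Invariance holds along the whole path because it holds at $x$.
\end{proof}

\section{Closing the curve}\label{3.6}

\begin{lemma}
The ray $\Gamma_P$ starts at $a_P$, and $a_*$ is real. The closed rays $\Gamma_P$, $\Gamma_*$ and their complex conjugates form a Jordan curve $\Gamma$. For each $m\geq0$ there is a closed path of markings $\varphi^m_s$ over $\Gamma$, beginning and ending with the natural embedding of $T$ at $a_P$, such that $\varphi^{m+1}_s$ is the restriction to $T$ of the lift of $\varphi^m_s$.
\end{lemma}

\begin{proof}
At the centre of $\Gamma_P$ we have $c_2=v_2$. Extend the invariant marking to an orientation-preserving homeomorphism sending $\infty$ to $v_2$. This has a lift extending $\varphi'$. By invariance and the Alexander trick, the two homeomorphisms are isotopic relative to $Z_0\cup\{\infty\}$. So they give a Thurston equivalence from $P$. By (A), the centre is $a_P$, and the marking is isotopic through markings to the natural one.

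At $a_*$ the critical values are the ends of $\varphi(T)$. Take an orientation-preserving homeomorphism $h$ with $h\circ\varphi=\overline\varphi$, where the bar denotes complex conjugation. It has a lift $h'$ with $f_{\overline{a_*}}\circ h'=h\circ f_{a_*}$ and $h'\circ\varphi'=\overline{\varphi'}$. By invariance, $h'$ is isotopic to $h$ relative to $Z_0$. By (A), $h$ is isotopic to a M\"obius conjugacy fixing $0$, $1$ and $\infty$. So $a_*$ is real, and $\varphi$ is isotopic to $\overline\varphi$ relative to $Z_0$.

The map $f_x$ has only one parabolic cycle, and $\omega$ is not real. So $x\neq\overline x$, and $\Gamma$ is a Jordan curve. The path of \ref{3.5}, its conjugate, and the isotopies just found combine to give $\varphi^0_s$.

The natural marking at $a_P$ is its own lift. Goodness therefore spreads from the two ends of the path to $a_*$. So the lifts form another closed path of markings, and we continue by induction on $m$.
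\end{proof}

\section{The disc $W$}\label{3.7}

\begin{lemma}
The curve $\Gamma$ bounds a unique disc $W\subset V_{n,0}$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be obtained from $\Gamma$ by a small detour round $a_*$. The arc $\varphi^0_s[p_n,p_2]$ stays away from $v_2$ and $z_1$, even at $a_*$. So it can be carried along $\Gamma'$, and it returns to itself. The monodromy of $\Gamma'$ is thus supported in a disc containing only the two marked points $v_2$ and $z_1$. It is therefore a power $D^j$ of the Dehn twist about the boundary of that disc.

A small loop $\delta$ round $a_*$ has monodromy $D^e$, where $e\neq0$ is, up to sign, the order of vanishing of $v_2-z_1$. By (F), $(\Gamma')^e=\delta^j$. So $\Gamma^e$ is trivial in $\pi_1(V_{n,0}\cup\{a_*\})$. This group is free, so $\Gamma$ is trivial. A contractible Jordan curve bounds a disc \cite{E}, which is unique because the surface is not compact.
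\end{proof}

The curve $\Gamma$ lies in $H_P\cup H_*\cup\{x,\overline x\}$. So any other hyperbolic component meeting $\overline W$ lies in $W$, and has type III or IV.

By uniqueness, $W$ is invariant under complex conjugation. Its real points form an arc $W_{\mathbb R}$ from $a_P$ to $a_*$. Along this arc neither $c_2$ nor $v_2$ meets $Z_0$. So, as at $a_P$, both lie in $(1,\infty)$, and
\begin{equation}\label{real}
f_a[-\infty,1]=[-\infty,1],\qquad f_a:(0,c_2]\to(-\infty,v_2]\ \text{ is increasing and onto.}
\end{equation}

\chapter{Persistence of the Hubbard tree}

\section{Restatement of the Main Theorem}\label{4.1}

\begin{maintwo}
Let $W$ be the disc of \ref{3.7}. There is a holomorphic motion
$$\varphi_a:T\to\Cb\setminus\{v_2\},\qquad a\in W\cup H_P,$$
equal to the natural embedding at $a_P$, with $f_a\circ\varphi_a=\varphi_a\circ P$.
\begin{itemize}
\item[1.] At a type III centre $a\in W$, the conjugacy $\varphi_a$ extends to some $T^j$ so that $v_2=\varphi_a(p)$, and $f_a$ is equivalent to $\sigma_p\circ P$. The map $a\mapsto p$ is a bijection onto $(Z\cap\Sigma)\setminus\{p_1\}$.
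\item[2.] At a type IV centre $a\in W$, the boundary of a thin neighbourhood of $\varphi_a(T)$ is an equator, which exhibits $f_a$ as $P\amalg Q$. The map $a\mapsto Q$ is a bijection onto $\mathcal Q$.
\end{itemize}
\end{maintwo}

Together with the count of $\mathcal Q$ in \ref{5.4}, this implies the first version.

\section{The points of $Z$ on the tree}\label{4.2}

\begin{lemma}
For each $p\in Z\cap T$ there is a meromorphic function $y_p$ near $\overline W$, with $y_{p_i}=z_i$ and $f_a(y_p)=y_{P(p)}$. On $\overline W$ these functions take distinct values, and $y_p\neq v_2$ for $p\neq p_1$. If $p\in Z_m$, then $y_p=\varphi^m_s(p)$ along $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ holds because $\overline W\subset V_{n,0}\cup\{a_*\}$.

Let $p\in T\cap(Z_{m+1}\setminus Z_m)$. Then $P(p)\neq p_1,p_n$, so $y_{P(p)}$ is never a critical value on $\overline W$. Its two preimages are therefore holomorphic near $\overline W$, and are distinct and finite. Let $y_p$ be the one given by the natural marking at $a_P$. By continuity it equals $\varphi^{m+1}_s(p)$ along $\Gamma$. It differs from every other $y_{p'}$, either because their images differ or because they are different branches.

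Consider the loops
$$s\mapsto v_2-\varphi^{m+1}_s(t),$$
as $t$ moves from $p$ to $0$ in the interior of $T$. They take neither of the values $0$ and $\infty$, by the definition of a marking. So $v_2-y_p$ has the same winding number round $\Gamma$ as $v_2$. That number is zero, because $v_2\neq0,\infty$ on $\overline W$. Hence $v_2-y_p$ has no zero in $\overline W$.
\end{proof}

We extend the notation to $Z\cap T^1$ by $y_{-p}=\iota y_p$.

\section{The whole tree}\label{4.3}

We first show that $v_2$ does not lie on a fixed ray for any $a\in W$. If it did, $a$ would be of type II, so $a\in H_*$ and $B(a)>0$. Two of the three arcs $\{B>0\}$ are conjugate and lie in $\Gamma$. So the third is real, and $a\in W_{\mathbb R}$. But then \eqref{real} shows that the fixed ray at $z_1=1$ points to the left, while $v_2>1$. So $B(a)<0$, a contradiction.

The set $W\cup H_P$ is simply connected, being a union of two discs which meet in a sector. Let $X_0\subset T$ consist of $Z_0$ and the fixed rays of $P$, without their landing points. The fixed rays of $f_a$ can be prolonged by pulling back for as long as they avoid $v_2$. So $X_0$ moves holomorphically over $W\cup H_P$, avoiding $v_2$.

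Put $X_m=T\cap P^{-m}(X_0)$. Suppose that $X_m$ moves holomorphically and equivariantly, avoiding $v_2$. Pulling back extends the motion to $X_{m+1}$. Suppose that, for some $a$, the point $v_2$ lies on one of the internal rays forming the image of $X_{m+1}$. Let $y_p$ be the inner end of this ray. Then $a\in W$, and $a$ is hyperbolic of type II or III.

In type III, the component of $a$ lies in $W$, and $v_2$ and $y_p$ share a Fatou component throughout it. At the centre each Fatou component contains just one point of $Z$. So $v_2=y_p$ there, contrary to \ref{4.2}.

In type II we have $a\in H_*$. The modulus of the B\"ottcher coordinate, extended by the dynamics, decreases along the ray from $v_2$ to $y_p$. So this part of the ray lies in the B\"ottcher disc, and $p=p_1$. The only internal ray in $T$ at $p_1$ is the fixed ray, which has been excluded.

So $\bigcup_mX_m$ moves holomorphically, disjointly from $v_2$. This set is the intersection of $T$ with the Fatou set, and is dense in $T$. The $\lambda$-lemma \cite{MSS}, applied with $v_2$ as one more moving point, gives the motion $\varphi_a$ of \ref{4.1}. By uniqueness of lifts, $\varphi_a(p)=y_p$ for $p\in Z\cap T$.

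\section{Centres are captures or matings}\label{4.4}

Let $G$ be a capture or mating. We say that $f_a$ is \emph{equivalent to $G$ relative to $T$} if a homeomorphism extending $\varphi_a$ conjugates $f_a$ to a map which is homotopic to $G$ in the following way. The homotopy is through critically finite branched coverings with a fixed postcritical set, all equal to $P$ on $T$.

\begin{lemma}
A type III centre in $W$ is equivalent relative to $T$ to a capture $\sigma_p\circ P$, where $v_2=\varphi_a(p)$ for an extension of the conjugacy $\varphi_a$ to some $T^j$. A type IV centre in $W$ is equivalent relative to $T$ to a mating $P\amalg Q$.
\end{lemma}

\begin{proof}
Suppose that $\varphi_a$ extends to an orientation-preserving homeomorphism $h$ which is a conjugacy on $T^{j-1}$, and that $v_2\notin h(T^{j-1})$. This holds for $j=1$. Adjust $h$ away from the tree so that $h(\infty)=v_2$. Then $h$ has a lift $h'$ with $f_a\circ h'=h\circ P$ and $h'(p_1)=z_1$.

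On each component of $T^{j-1}\setminus\{0\}$ we have $h'=h$ or $h'=\iota h$. The tree is symmetric near $0$, so $(h')^{-1}h$ permutes its branches at $0$. It fixes one branch and preserves cyclic order. Hence $h'=h$ on $T^{j-1}$, and $h'$ is a conjugacy from $T^j$ onto $f_a^{-j}(\varphi_a(T))$.

\emph{Type III.} Repeat this step until $v_2=h'(p)$ for some $p\in T^j\setminus T^{j-1}$. Then
$$(h')^{-1}\circ f_a\circ h'=\bigl((h')^{-1}h\bigr)\circ P.$$
Both $(h')^{-1}h$ and $\sigma_p$ fix $T^{j-1}$ pointwise and send $\infty$ to $p$. By the Alexander trick they are isotopic through such homeomorphisms. This gives the required homotopy.

\emph{Type IV.} This is the equator argument of Thurston, Levy and Wittner \cite{W,J}. The cycle $O$ of $v_2$ avoids the forward invariant arc $\varphi_a(T)$. Perform the step above with $j=1$ and with $P\amalg z^2$ in place of $P$, choosing $h$ so that $h(S^+)$ avoids $O$. Then $h'(S^+)$ avoids $O$ as well. By uniqueness of collars, some homeomorphism $k$, isotopic to the identity relative to $\varphi_a(T)\cup O$, satisfies $kh=h'$ on $S^+$.

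So $h^{-1}f_akh$ equals $P$ on $S^+$. On the other hemisphere it is a topological polynomial with periodic critical point. By the theorems of Berstein--Levy and Thurston (see \cite{TL}), this is equivalent to a polynomial $Q$. The equivalence can be taken relative to the equator. Indeed, $2i$ twists about the equator lift to $i$ twists, so any discrepancy can be removed.
\end{proof}

By (A), different centres have different data $p$ or $Q$.

\section{Which captures and matings can occur}\label{4.5}

\begin{lemma}
In \ref{4.4} we have $p\in\Sigma\setminus\{p_1\}$ and $Q\in\mathcal Q$.
\end{lemma}

The proof uses paths in the way that Levy cycles are used in \cite{TL}.

\begin{proof}
We have $p\neq p_1$ because $p\notin T$, and $Q\neq z^2$ because $a_P\notin W$. Suppose that the lemma fails for a model $G$, with postcritical set $X$. By (P2) there is $r\in[\frac1n,1-\frac1n]$ such that one of the following holds. Either $Q$ lies in the limb $1-r$, or the strictly preperiodic angle $\theta$ of $\beta_p$ is interior to $I_r$. By \eqref{land}, the rays of $P$ with angles in $C_r$ land on $T$.

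For distinct $s,t\in C_r$ we define a path $\lambda(s,t)$, avoiding $X$, between the landing points of the rays $s$ and $t$.

For a mating, take the union of these two rays. They meet at the $\alpha$-fixed point of $Q$.

For a capture, take a path in the basin of $\infty$ for $P$ which begins and ends along the two rays and avoids $\beta_p$. Choose the support of $\sigma_p$ disjoint from these finitely many paths. The basin, including $\infty$, is a disc disjoint from $X$. So the homotopy class of the path depends only on $s$ and $t$. By (P2), $s$ and $t$ lie on the same side of the rays $\theta/2$ and $(\theta+1)/2$. So the lift of $\lambda(2s,2t)$ which begins along the ray $s$ ends along the ray $t$.

In both cases, $\lambda(2s,2t)$ has a lift under $G$ which is homotopic to $\lambda(s,t)$, with fixed endpoints, in the complement of $X$. This property passes to $f_a$, because the equivalence is relative to $T$. So, for every $j$, the path $\lambda(s,t)$ is homotopic to a lift under $f_a^j$ of one of finitely many paths. Since $f_a$ is hyperbolic, the diameters of these lifts tend to zero. Hence $\lambda(s,t)$ is a closed loop, contractible in the complement of $X$.

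Now choose $s<\frac12<t$. The loop $\lambda(s,t)$ then crosses $T$ exactly once, so it separates $p_1$ from $p_n$. This is a contradiction.
\end{proof}

\chapter{Counting}

\section{A recurrence}\label{5.1}

Let $\mathcal Z=(Z\cap T^1)\setminus Z_0$. Let $y$ be either $c_2$ or one of the functions $y_q$ with $q\in\mathcal Z$. These functions take distinct values on $\overline W\setminus\{a_*\}$. Write $N_k(y)$ for the number of $a\in W$ with $u_k=y$. These parameters are centres of type IV or III, so the solutions are simple by (B).

\begin{lemma}
There is an integer $D$ such that, for all such $y$ and all $k\geq1$,
$$N_{k+n}(y)-N_k(y)=2^{k-1}D.$$
\end{lemma}

\begin{proof}
Let $y$ and $y'$ be two of these functions. The cross-ratio
$$C=\frac{(u_{k+n}-y)(u_k-y')}{(u_{k+n}-y')(u_k-y)}$$
is meromorphic near $\overline W$. On each of the four open rays of $\Gamma$, the path $f_a^{k-1}(L_a[0,1])$ joins $u_k$ to $u_{k+n}$ and avoids $y$ and $y'$. The integral of $d\log\frac{z-y}{z-y'}$ along this path is a continuous logarithm of $C$.

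By part 1 of \ref{3.4}, this logarithm tends to $0$ at $a_P$ and at $a_*$. By part 3 of \ref{3.4}, any limit of it at $x$ is the integral along $f_x^{k-1}(\ell[0,1])$ for some standard curve $\ell$. Forward images of standard curves avoid $c_2$ and $Z$, so by \ref{3.2} this integral does not depend on $\ell$. The same holds at $\overline x$.

So $C$ has a continuous logarithm on $\Gamma$, and has as many zeros as poles in $W$. Thus $D_k=N_{k+n}(y)-N_k(y)$ does not depend on $y$.

Take $q\in\mathcal Z\cap T$, with preimages $\pm q'\in\mathcal Z$. Then $N_{k+1}(y_q)=N_k(y_{q'})+N_k(y_{-q'})$ for all $k$. Hence $D_{k+1}=2D_k$.
\end{proof}

\section{Real centres}\label{5.2}

\begin{lemma}
Let $p>p_1$ be a real point of $Z$, with $P^{k-1}(p)=q\in\mathcal Z$. Then there is $a\in W_{\mathbb R}$ such that $u_k=y_q$, and $u_i$ has the sign of $P^{i-1}(p)$ for $i\leq k$.
\end{lemma}

\begin{proof}
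Put $b_0=p_1$, and let $b_{j+1}$ be the positive preimage of $b_j$. The $b_j$ increase to the fixed point at the right end of the real filled Julia set. So $p\in(b_j,b_{j+1}]$ for some $j$.

We construct nested closed arcs $J_j$ of real parameters, running from $a_P$ to points $e_j$, with two properties. First, $y_t$ is defined and continuous on $J_j$ for $t\in Z\cap[p_n,b_j]$, is strictly increasing in $t$, and satisfies $f_a(y_t)=y_{P(t)}$. Secondly, $y_{b_j}\leq v_2$ on $J_j$, with equality only at $e_j$. By \ref{4.2} we can take $J_0$ to be the closure of $W_{\mathbb R}$, with $e_0=a_*$.

Given $J_j$, pull back by the increasing branch in \eqref{real}. This defines $y_t$ on $J_j$ for $t\in Z\cap(b_j,b_{j+1}]$, with $y_t>y_{b_j}$. We allow the value $+\infty$ at $a_*$. Then $v_2>y_t$ at $a_P$ and $v_2<y_t$ at $e_j$. So $v_2=y_t$ at an interior point of $J_j$. The first such point for $t=b_{j+1}$ defines $e_{j+1}$. Taking $t=p$ proves the lemma.
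\end{proof}

For fixed $k$ and $q$, the signs determine $p$. So different points $p$ give different parameters.

\section{Numbers of type III components}\label{5.3}

For $q\in\mathcal Z$, let $M_k(q)$ be the number of $p\in\Sigma$ with $P^{k-1}(p)=q$. By \ref{4.4} and \ref{4.5}, the solutions of $u_k=y_q$ inject into this set. So
$$N_k(y_q)\leq M_k(q).$$

Choose a ray of angle $\theta$ landing on $\partial F_q$. Each component of $P^{1-k}(F_q)$ carries exactly one preimage of this ray. So $M_k(q)$ is the number of points of $\theta+\mathbb Z$ in $(-2^{k-1}\eta,2^{k-1}\eta)$. Since $2^n\eta=\eta+1$,
\begin{equation}\label{M}
M_{k+n}(q)=M_k(q)+2^k.
\end{equation}

Suppose that $k\leq n$, or that $k=n+1$ and $q\in T$. Let $p$ be counted by $M_k(q)$, and put $i=\min(k-1,n-2)$. Then $P^i(p)\in T^2\subset\mathbb R$. The map $P^i$ is injective on $\Sigma$, because $2^{n-3}\eta<\frac14$, and it commutes with complex conjugation. So $p$ is real. By \ref{5.2}, $N_k(y_q)=M_k(q)$ in all these cases.

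Taking $q\in T$, and $k=1$ and $k=n+1$, gives $D=2$ in \ref{5.1}. So $N_k(y_q)$ and $M_k(q)$ both satisfy the recurrence \eqref{M}, and they agree for $k\leq n$. They therefore agree for all $k$. Every $p\in(Z\cap\Sigma)\setminus\{p_1\}$ has an iterate in $Z_1\setminus Z_0\subset\mathcal Z$. So every such $p$ occurs, which proves part 1 of the Main Theorem.

\section{Numbers of type IV components}\label{5.4}

Let $K_k$ be the number of $Q\in\mathcal Q$ of period dividing $k$. Each such $Q$ has two root angles, both in $(0,\eta)$ or both in $(1-\eta,1)$. Each angle of period dividing $k$ in these intervals occurs exactly once. So
$$K_k=\#\{j\geq1:j<(2^k-1)\eta\}=\left\lceil\frac{2^k-1}{2^n-1}\right\rceil-1.$$
In particular $K_k=0$ for $k\leq n$, and $K_{k+n}=K_k+2^k$.

By \ref{4.4} and \ref{4.5}, the centres counted by $N_k(c_2)$ inject into the polynomials counted by $K_k$. So $N_k(c_2)=0$ for $k\leq n$. By \ref{5.1} with $D=2$, we have $N_{k+n}(c_2)=N_k(c_2)+2^k$. Hence $N_k(c_2)=K_k$ for all $k$, and the injection is a bijection. This proves part 2, and completes the proof of the Main Theorem. \qed

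\chapter{Open Questions}

The number of type IV components of $V_3$ of period dividing $k$ is $\frac{23}{21}2^k+O(1)$ \cite{KR}. The Main Theorem describes $\frac172^k+O(1)$ of them, and the rabbit regions consist of matings already understood. Only $V_3(a_1,+)$ remains.

\medskip
\emph{Question 1.} Is there a list, without repetitions, of the type IV components in $V_3(a_1,+)$?
\medskip

The motion $\varphi_a$ gives a canonical candidate for the tree bounding a fundamental domain in $W$, and for the parameter rays which were lacking in \cite[9.1]{R3}. What is missing is control near $x$ and $\overline x$.

\medskip
\emph{Question 2.} Is $\{a_*\}\cup\{a\in W:u_{j+1}\in\varphi_a(T)\}$ homeomorphic to $\{p_1\}\cup((T^j\setminus T)\cap\Sigma)$ for every $j$?
\medskip

Our choice of $P$ was dictated by the fact that $\pm\eta$ are root angles of limbs, which allows $\Gamma$ to lie in the closures of two hyperbolic components.

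\medskip
\emph{Question 3.} Does the theorem hold for other real critically periodic polynomials, with $\Sigma$ the sector beyond the right end of the Hubbard tree?

\end{document}
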